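\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\numberwithin{equation}{section}

\begin{document}

\title[Tight sets with every parameter]{Tight sets with every parameter in elliptic quadrics and Hermitian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic quadric, generalized quadrangle, Hermitian variety, polar space, spread, tight set}

\begin{abstract}
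The basic existence problem for tight sets of a finite classical polar space asks which parameters occur. All of them do if the space has a spread, but in many spaces spreads are unknown or do not exist. We prove that $\Q^-(2n+1,q)$ and $\cH(2n,q^2)$ have tight sets with every parameter whenever $q$ is even or the odd part of $n$ is at most $2^{(q+3)/2}$. For these two families this solves the problem in each rank for all but finitely many $q$, and in rank at most $8$ for all $q$. We also prove that every parameter occurs in every classical polar space whose rank is a power of two, in particular in every classical generalized quadrangle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a finite classical polar space of rank $n\ge 2$ over a field of order $s$, and put $\theta_k(s)=(s^k-1)/(s-1)$. A set $T$ of points of $\cP$ is called {\it $i$-tight}, or a {\it tight set with parameter $i$}, if $|T|=i\theta_n(s)$ and
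\begin{equation}\label{tight}
 |P^\perp\cap T|=i\theta_{n-1}(s)+s^{n-1}\one_T(P)\quad\text{for every point $P$ of $\cP$},
\end{equation}
where $\one_T$ is the characteristic function of $T$. The whole point set is $\omega$-tight, where
\[
\begin{array}{c|cccccc}
\cP&\Q^+(2n-1,q)&\Q(2n,q)&\Q^-(2n+1,q)&\cW(2n-1,q)&\cH(2n-1,q^2)&\cH(2n,q^2)\\ \hline
\omega-1&q^{n-1}&q^n&q^{n+1}&q^n&q^{2n-1}&q^{2n+1}
\end{array}
\]
The parameter of a tight set is an integer between $0$ and $\omega$, and the complement of an $i$-tight set is $(\omega-i)$-tight. We say that $\cP$ has {\it full spectrum} if it has an $i$-tight set for every integer $0\le i\le\omega$. A union of $i$ pairwise disjoint generators is $i$-tight. Hence $\cP$ has full spectrum if it has a {\it spread}, that is, a partition of its points into generators.

Payne \cite{Payne} introduced tight sets for generalized quadrangles, and Drudge \cite{Drudge} extended the notion to arbitrary rank. Their general theory was developed in \cite{BKLP,BLP}, together with that of $m$-ovoids. They are the equitable bipartitions of the collinearity graph that belong to its second largest eigenvalue. The tight sets of $\Q^+(5,q)$ are the Klein images of Cameron--Liebler line classes.

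The first question in the subject is to decide which parameters occur in a given polar space; see for instance the introduction of \cite{Gav}. The answer can be restrictive. In hyperbolic quadrics of odd rank a modular equality excludes roughly half of the candidates or more \cite{GM,Gav}. In other spaces, tight sets with small parameter have been characterized \cite{Metsch,DBM}. Constructions by embedding, by field reduction and from group orbits \cite{BKLP,BLP,Kelly,HLXZ} give special values of the parameter. As far as we know, the only infinite families for which all parameters had been determined are those known to have spreads. This leaves out a great deal. There are no spreads in $\cH(2n-1,q^2)$, nor in $\Q(4k,q)$ with $q$ odd, and none is known in $\cH(2n,q^2)$, or in $\Q^-(2n+1,q)$ with $n\ge3$ and $q$ odd; see \cite[Chapter 7]{HT}. For the corresponding question on $m$-ovoids, which is open even for $\cW(3,q)$, see \cite{Zou}.

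In this paper we show that $\Q^-(2n+1,q)$ and $\cH(2n,q^2)$ have full spectrum whenever $q$ is even or the odd part of $n$ is at most $2^{(q+3)/2}$. In rank a power of two we obtain full spectrum for all six types of polar spaces and all $q$.

Our method is as follows. We look for integer combinations of generators that take only the values $0$ and $1$. Such a function defines a tight set, even if the generators overlap and some coefficients are negative. Weighted tight sets of this kind are a familiar tool for nonexistence proofs \cite{BDI}; here they are used for construction. We partition a generator of a quadric of rank $n$ into subspaces of dimension about $n/2$ and attach a tight set of smaller rank to each part. The resulting cones overlap only in an opposite generator, where they add up to a constant that can be subtracted. This produces parameters divisible by $q^{\lceil n/2\rceil}$. The remainder is supplied by generators chosen to miss all the cones. For Hermitian varieties we run the same construction in the underlying quadric, equivariantly under $\F_{q^2}^*$.

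Section \ref{sec:pre} fixes the models that we use. Section \ref{sec:const} gives the construction and states the main theorems. These are proved for quadrics in Section \ref{sec:quad} and for Hermitian varieties in Section \ref{sec:herm}. Section \ref{sec:end} lists the cases that remain open.

\section{Preliminaries}\label{sec:pre}

\subsection{Combinations of generators}
We call a point set $T$ of a polar space an {\it $i$-combination} if
\[
 \one_T=\sum_G c_G\one_G,\qquad c_G\in\mathbb{Z},\qquad \sum_G c_G=i,
\]
where $G$ runs over the generators. This definition also makes sense in rank $1$, where the generators are the points.

\begin{lemma}\label{comb}
In a polar space of rank $n\ge2$, every $i$-combination is $i$-tight.
\end{lemma}
\begin{proof}
A generator $G$ has $\theta_n(s)$ points. The set $P^\perp\cap G$ is $G$ if $P\in G$, and is a hyperplane of $G$ otherwise. So $G$ is $1$-tight. Now multiply the defining equations by $c_G$ and add.
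\end{proof}

The only existence theorem that we import is the following.

\begin{result}[\cite{Dye}; see also {\cite[Chapter 7]{HT}}]\label{spreads}
The space $\cW(2n-1,q)$ has a spread for every $q$, and $\Q^-(2n+1,q)$ has a spread for every even $q$.
\end{result}

\subsection{A model for quadrics}
Let $A$ be an $\F_q$-space of dimension $e\in\{0,1,2\}$ with an anisotropic quadratic form $\varphi$. For an $\F_q$-space $U$ of dimension $n\ge1$, with dual $U^*$, define
\[
 V(U)=U\oplus A\oplus U^*,\qquad Q(x,a,y)=y(x)+\varphi(a).
\]
Let $\Q(U)$ be the quadric of $Q$. It has rank $n$, and it is hyperbolic, parabolic or elliptic for $e=0,1,2$ respectively. In each case $\omega=q^{n+e-1}+1$. The subspaces $U$ and $U^*$ are disjoint generators. Since $\varphi$ is anisotropic, a point $\<(x,a,y)\>$ of $\Q(U)$ lies in $U^*$ if and only if $x=0$.

An {\it $i$-block} of $\Q(U)$ is an $i$-combination that is disjoint from both $U$ and $U^*$. The empty set is a $0$-block, and the union of an $i$-block and a disjoint $j$-block is an $(i+j)$-block. We call $\Q(U)$ {\it rich} if it has an $i$-block for every integer $i$ with $0\le i\le q^{n+e-1}/2$.

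\begin{lemma}\label{half}
If $n\ge2$ and $\Q(U)$ is rich, then $\Q(U)$ has full spectrum.
\end{lemma}
\begin{proof}
The blocks, and their unions with $U^*$, give $i$-combinations for all $0\le i\le(\omega+1)/2$. These are tight by Lemma \ref{comb}, and their complements give the other parameters.
\end{proof}

\subsection{A model for Hermitian varieties}\label{hmodel}
Let $F=\F_{q^2}$ and write $\bar c=c^q$. Let $U$ be an $F$-space of dimension $n$, regarded as an $\F_q$-space of dimension $2n$. As before, $U^*$ is its $\F_q$-dual. Take either $A=0$, or $A=F$ with $\varphi(a)=a\bar a$. We make $V(U)$ an $F$-space by setting
\begin{equation}\label{action}
 c\cdot(x,a,y)=(cx,\,ca,\,y\circ\bar c),\qquad\text{where }(y\circ\bar c)(x')=y(\bar cx').
\end{equation}
Each $y\in U^*$ equals $\Tr_{F/\F_q}\circ\,\eta$ for a unique conjugate-linear map $\eta:U\to F$, and $y\circ\bar c$ corresponds to $c\eta$. In these terms
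\[
 h\big((x,a,\eta),(x',a',\eta')\big)=\eta(x')+\overline{\eta'(x)}+a\overline{a'}
\]
is a nondegenerate Hermitian form with $h(v,v)=Q(v)$. Its polar space $\cH(U)$ is $\cH(2n-1,q^2)$ if $e=0$ and $\cH(2n,q^2)$ if $e=2$. It has the same value $\omega=q^{2n+e-1}+1$ as $\Q(U)$.

A point set of $\Q(U)$ is {\it $F$-invariant} if it is invariant under \eqref{action} for all $c\in F^*$. Such sets correspond bijectively to point sets of $\cH(U)$. The next lemma is the converse direction of field reduction \cite{Kelly}.

\begin{lemma}\label{reduction}
Let $n\ge2$. If $T$ is an $F$-invariant $i$-tight set of $\Q(U)$, then the corresponding point set $T'$ of $\cH(U)$ is $i$-tight.
\end{lemma}
\begin{proof}
We have $|T'|=i\theta_{2n}(q)/(q+1)=i\theta_n(q^2)$. Let $P=\<v\>_F$ be a point of $\cH(U)$. The polar form of $Q$ is $\Tr_{F/\F_q}\circ h$. Among the $q+1$ points of $\Q(U)$ inside a point $\<w\>_F$ of $T'$, all are orthogonal to $v$ if $h(w,v)=0$, and exactly one is otherwise. Therefore
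\[
 i\theta_{2n-1}(q)+q^{2n-1}\one_{T'}(P)=|T'|+q\,|P^\perp\cap T'|.
\]
Since $\theta_{2n-1}(q)-\theta_n(q^2)=q\,\theta_{n-1}(q^2)$, this is \eqref{tight} with $s=q^2$.
\end{proof}

\section{Tight sets with prescribed parameter}\label{sec:const}

In this section $U$ is an $\F_q$-space of dimension $n$. For every nonzero subspace $W\le U$, the quadric $\Q(W)$ is formed with the same pair $(A,\varphi)$.

\subsection{The set $T_\cS$}
Let $\cS$ be a {\it partition} of $U$, that is, a set of nonzero subspaces such that each nonzero $x\in U$ lies in exactly one of them. We denote that subspace by $W(x)$. Given a block $T_W$ of $\Q(W)$ for each $W\in\cS$, define
\[
 T_\cS=\big\{\<(x,a,y)\>\in\Q(U):\ x\ne0,\ \<(x,a,y|_{W(x)})\>\in T_{W(x)}\big\}.
\]
No $T_W$ meets the generator $W$ of $\Q(W)$, so
\begin{equation}\label{avoid}
 \<(x,0,y)\>\in T_\cS\quad\Longrightarrow\quad y|_{W(x)}\ne0 .
\end{equation}

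\begin{lemma}\label{glue}
Suppose that there is a rational number $\delta$ such that $T_W$ is a $\delta q^{\dim W}$-block for each $W\in\cS$. Then $T_\cS$ is a $\delta q^n$-block of $\Q(U)$.
\end{lemma}
\begin{proof}
The set $T_\cS$ misses $U^*$ by definition, and it misses $U$ by \eqref{avoid}. Put $i_W=\delta q^{\dim W}$, and write $\one_{T_W}=\sum_Gc_G\one_G$ with $G$ running over the generators of $\Q(W)$ and $\sum_G c_G=i_W$. For each such $G$, the subspace
\[
 \widehat G=\{(x,a,y)\in V(U):\ x\in W,\ (x,a,y|_W)\in G\}
\]
is totally singular of dimension $\dim W+(n-\dim W)=n$. So it is a generator of $\Q(U)$. Let $f_W=\sum_Gc_G\one_{\widehat G}$. At a point $P=\<(x,a,y)\>$ of $\Q(U)$ we have
\[
 f_W(P)=\begin{cases}
 0,&\text{if }x\notin W,\\
 \one_{T_W}\big(\<(x,a,y|_W)\>\big),&\text{if }x\in W\text{ and }(x,a,y|_W)\ne0,\\
 i_W,&\text{if }(x,a,y|_W)=0 .
 \end{cases}
\]
Let $f=\sum_{W\in\cS}f_W$. Then $f$ agrees with $\one_{T_\cS}$ outside $U^*$. Since $T_W$ misses $W^*$, the value of $f$ at a point $\<(0,0,y)\>$ of $U^*$ is $\sum_{W\le\ker y}i_W$.

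There are $(1-q^{-1})q^n$ vectors in $U\setminus\ker y$. A member $W$ of $\cS$ that is not contained in $\ker y$ contains $(1-q^{-1})q^{\dim W}$ of them. Hence $\sum_{W\not\le\ker y}q^{\dim W}=q^n$, and so
\[
 \sum_{W\le\ker y}i_W=\sum_{W\in\cS}i_W-\delta q^n .
\]
The right hand side is thus an integer $c$, and it does not depend on $y$. We conclude that $\one_{T_\cS}=f-c\one_{U^*}$. The coefficients of this combination add up to $\sum_Wi_W-c=\delta q^n$.
\end{proof}

\subsection{The generators $G_\lambda$}\label{gens}
Let $n\ge2$, and put $k=\lfloor n/2\rfloor$, $m=\lceil n/2\rceil$ and $E=\F_{q^m}$. Write $\Tr$ for the trace from $E$ to $\F_q$. Let $K=E$ if $n$ is even and $K=\ker\Tr$ if $n$ is odd. Then $\dim K=k$, and we identify $U$ with $K\times E$. The subspaces
\[
 W_\infty=\{0\}\times E,\qquad W_\mu=\{(u,\mu u):u\in K\}\quad(\mu\in E)
\]
form a partition $\cS_0$ of $U$, which is a standard one (cf.\ \cite{Beu}). Here $\dim W_\infty=m$ and $\dim W_\mu=k$. For $\lambda\in E$, the alternating form
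\[
 \alpha_\lambda\big((u,w),(u',w')\big)=\Tr\big(\lambda(uw'-u'w)\big)
\]
vanishes on $W\times W$ for every $W\in\cS_0$.

If $n$ is even, put $a_0=0$ and $b_\lambda=0$. If $n$ is odd, we assume that $A\ne0$. We then fix a nonzero $a_0\in A$ and an element $\xi\in E$ with $\Tr(\xi)=1$, and define $b_\lambda\in U^*$ by $b_\lambda(u,w)=\Tr(\xi\lambda w)$. In both cases let
\[
 G_\lambda=\big\{\big(x,\ b_\lambda(x)a_0,\ \alpha_\lambda(x,\cdot)-\varphi(a_0)b_\lambda(x)b_\lambda\big):\ x\in U\big\}.
\]

\begin{lemma}\label{fine}
The $q^m$ subspaces $G_\lambda$ are pairwise disjoint generators of $\Q(U)$. They are disjoint from $U^*$, and $G_0=U$. If $(x,0,y)$ is a nonzero vector of $G_\lambda$, then $y|_{W(x)}=0$, where $W(x)\in\cS_0$.
\end{lemma}
\begin{proof}
The form $Q$ vanishes on $G_\lambda$ because $\alpha_\lambda$ is alternating. Also $G_\lambda$ is the graph of a linear map on $U$, so it has dimension $n$ and misses $U^*$. Clearly $G_0=U$. If $(x,0,y)\in G_\lambda$, then $b_\lambda(x)=0$. Hence $y=\alpha_\lambda(x,\cdot)$, which vanishes on $W(x)$.

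It remains to prove disjointness. Let $\nu=\lambda-\lambda'\ne0$, and suppose that $x\in U$ gives a common vector of $G_\lambda$ and $G_{\lambda'}$. Then $b_\lambda(x)=b_{\lambda'}(x)$; call this value $\beta$. Both $\alpha_\lambda$ and $b_\lambda$ are additive in $\lambda$, so
\begin{equation}\label{meet}
 b_\nu(x)=0,\qquad \alpha_\nu(x,\cdot)=\varphi(a_0)\,\beta\, b_\nu .
\end{equation}
A vector $(u,w)$ lies in the radical of $\alpha_\nu$ if and only if $u=0$ and $\Tr(\nu wK)=0$. If $n$ is even, the radical is zero, and \eqref{meet} gives $x=0$. If $n$ is odd, the radical is spanned by $\rho=(0,\nu^{-1})$, and $b_\nu(\rho)=1$. Evaluating the second equation of \eqref{meet} at $\rho$ gives $\varphi(a_0)\beta=0$. So $x$ lies in the radical $\<\rho\>$, and now $b_\nu(x)=0$ forces $x=0$.
\end{proof}

The two constructions fit together as follows.

\begin{proposition}\label{step}
Let $T_{W_\mu}$ be a $j$-block of $\Q(W_\mu)$ for each $\mu\in E$, and let $T_{W_\infty}$ be a $q^{m-k}j$-block of $\Q(W_\infty)$. If $n$ is odd, assume that no point of these blocks has a nonzero multiple of $a_0$ as its $A$-coordinate. Then, for every $\Lambda\subseteq E^*$, the set
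\[
 T_{\cS_0}\cup\bigcup_{\lambda\in\Lambda}G_\lambda
\]
is a $(q^mj+|\Lambda|)$-block of $\Q(U)$.
\end{proposition}
\begin{proof}
By Lemma \ref{glue} with $\delta=j/q^k$, the set $T_{\cS_0}$ is a $q^mj$-block. By Lemma \ref{fine}, the generators $G_\lambda$ with $\lambda\in\Lambda$ are pairwise disjoint $1$-blocks. Let $P=\<(x,a,y)\>$ be a point of one of them. If $a\ne0$, then $n$ is odd and $a$ is a multiple of $a_0$, so $P\notin T_{\cS_0}$ by assumption. If $a=0$, then $y|_{W(x)}=0$, so $P\notin T_{\cS_0}$ by \eqref{avoid}.
\end{proof}

We can now state our main results. The {\it odd part} of $n$ is its largest odd divisor.

\begin{theorem}\label{main}
Let $n\ge2$ and let $q$ be a prime power. Suppose that $q$ is even, or that the odd part of $n$ is at most $2^{(q+3)/2}$. Then:
\begin{enumerate}[(i)]
 \item $\Q^-(2n+1,q)$ has an $i$-tight set for every integer $0\le i\le q^{n+1}+1$;
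 \item $\cH(2n,q^2)$ has an $i$-tight set for every integer $0\le i\le q^{2n+1}+1$.
\end{enumerate}
In particular, both statements hold for all $q$ when $n\le8$.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge2$ and let $q$ be any prime power. If $n$ is a power of two, then every finite classical polar space of rank $n$ has full spectrum. If $n+1$ is a power of two, then $\Q(2n,q)$ has full spectrum.
\end{theorem}

\section{Proof of the main theorems for quadrics}\label{sec:quad}

Each application of Proposition \ref{step} in odd rank uses up one $1$-dimensional subspace of $A$. To count these, define
\[
 r(1)=0,\qquad r(2k)=r(k),\qquad r(2k+1)=1+\max\{r(k),r(k+1)\}\quad(k\ge1).
\]

\begin{lemma}\label{count}
Let $t\ge0$ be an integer. If the odd part of $n$ is at most $2^{t+1}$, then $r(n)\le t$.
\end{lemma}
\begin{proof}
The value $r(n)$ depends only on the odd part of $n$, so we may assume that $n\le2^{t+1}$. The claim holds for $t=0$, as $r(1)=r(2)=0$. If $t\ge1$, then $\lceil n/2\rceil\le2^t$, and the claim follows by induction on $t$.
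\end{proof}

Let $\cD$ be a set of $1$-dimensional subspaces of $A$. We say that a block is {\it supported on $\cD$} if each of its points $\<(x,a,y)\>$ satisfies $a=0$ or $\<a\>\in\cD$.

\begin{proposition}\label{small}
Let $\dim U=n\ge1$ and $|\cD|\ge r(n)$. For every integer $0\le i<q^{n-1}$, the quadric $\Q(U)$ has an $i$-block supported on $\cD$.
\end{proposition}
\begin{proof}
We use induction on $n$. If $n=1$, then $i=0$ and we take the empty set. Let $n\ge2$, and keep the notation of Subsection \ref{gens}. If $n$ is even, put $\cD'=\cD$. If $n$ is odd, choose $a_0$ with $\<a_0\>\in\cD$ and put $\cD'=\cD\setminus\{\<a_0\>\}$. In both cases $|\cD'|\ge\max\{r(k),r(m)\}$.

Write $i=q^mj+t$ with $0\le t<q^m$. Then $j<q^{k-1}$ and $q^{m-k}j<q^{m-1}$. By induction, each $\Q(W_\mu)$ has a $j$-block and $\Q(W_\infty)$ has a $q^{m-k}j$-block, all supported on $\cD'$. Apply Proposition \ref{step} to these blocks and any $\Lambda\subseteq E^*$ of size $t$. The result is an $i$-block supported on $\cD$.
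\end{proof}

\begin{proposition}\label{rich}
Let $\dim U=n\ge1$. The quadric $\Q(U)$ is rich in each of the following cases:
\begin{enumerate}[(a)]
 \item $n$ is a power of two (including $n=1$), and $e$ is arbitrary;
 \item $e=2$, $q$ is odd, and the odd part of $n$ is at most $2^{(q+3)/2}$;
 \item $e=2$ and $q$ is even.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $r=r(n)$. By Lemma \ref{count}, $r=0$ in case (a) and $r\le(q+1)/2$ in case (b). In both cases we can choose a set $\cD$ of exactly $r$ subspaces of $A$ of dimension $1$. Let $A'$ be the set of nonzero vectors of $A$ that lie in no member of $\cD$. It has $q^e-1-r(q-1)$ elements.

Let $0\le j\le|A'|$, and let $\cS$ be the partition of $U$ into its $1$-dimensional subspaces. For each $W\in\cS$ fix a spanning vector $x$. For every $a\in A'$ the quadric $\Q(W)$ has exactly one point of the form $\<(x,a,y)\>$, and this point is a generator of $\Q(W)$ different from $W$ and $W^*$. Any $j$ of these points form a $j$-block $T_W$. By Lemma \ref{glue}, $T_\cS$ is a $jq^{n-1}$-block of $\Q(U)$. All its points have their $A$-coordinate in $A'$, so it is disjoint from every block supported on $\cD$. Together with Proposition \ref{small}, this gives an $i$-block for every integer $i$ with
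\[
 0\le i<\big(q^e-r(q-1)\big)q^{n-1}.
\]
In case (a) the upper bound is $q^{n+e-1}$. In case (b) it is at least $\frac{q^2+1}{2}\,q^{n-1}$. In both cases it exceeds $q^{n+e-1}/2$, as required.

In case (c) we may assume that $n\ge2$, by (a). By Result \ref{spreads}, $\Q(U)$ has a spread. By Witt's theorem the isometry group is transitive on ordered pairs of disjoint generators, so we may assume that the spread contains $U$ and $U^*$. Any $i$ of its other $q^{n+1}-1$ members form an $i$-block, and $q^{n+1}-1\ge q^{n+1}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), and of Theorem \ref{main2} for non-Hermitian spaces]
Theorem \ref{main}(i) follows from Proposition \ref{rich}(b), (c) and Lemma \ref{half}. Quadrics whose rank is a power of two are covered by Proposition \ref{rich}(a) and Lemma \ref{half}. Symplectic spaces are covered by Result \ref{spreads}.

Now let $n+1$ be a power of two, and view $\Q(2n,q)$ as a hyperplane section of $\Q^+(2n+1,q)$. Both spaces have $\omega=q^n+1$. As in the proof of Lemma \ref{half}, Proposition \ref{rich}(a) provides $i$-combinations of $\Q^+(2n+1,q)$ for all $0\le i\le(\omega+1)/2$. Every generator of $\Q^+(2n+1,q)$ meets the hyperplane in a generator of $\Q(2n,q)$. So these sets meet the hyperplane in $i$-combinations of $\Q(2n,q)$. They and their complements give all parameters.
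\end{proof}

\section{Proof of the main theorems for Hermitian varieties}\label{sec:herm}

We use the notation of Subsection \ref{hmodel}. Thus $e\in\{0,2\}$, and $n$ now denotes the dimension of $U$ over $F$, so that $\Q(U)$ has rank $2n$.

\begin{proposition}\label{hrich}
Let $n\ge1$, and suppose that $(n,e,q)$ satisfies one of the conditions (a), (b), (c) of Proposition \ref{rich}. Then $\Q(U)$ has an $F$-invariant $i$-block for every integer $0\le i\le q^{2n+e-1}/2$.
\end{proposition}
\begin{proof}
We use induction on $n$. Note that when $n$ is even, the hypothesis also holds for $n/2$.

Let $E=\F_{q^n}$, and let $1,\tau$ be a basis of $F$ over $\F_q$. We may take $U=E\otimes_{\F_q}F$, which we identify with $E\times E$ by means of $(u,w)\mapsto u\otimes1+w\otimes\tau$. This is the even case of Subsection \ref{gens}. The partition $\cS_0$ consists of the $1$-dimensional $E$-subspaces of $U$, and
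\[
 \alpha_\lambda(x,x')=\Tr\big(\lambda\det(x,x')\big),\qquad G_\lambda=\{(x,0,\alpha_\lambda(x,\cdot)):x\in U\}.
\]
Multiplication by $c\in F^*$ is $E$-linear, so $F^*$ permutes $\cS_0$. The adjugate of this multiplication is multiplication by $\bar c$. Hence $\alpha_\lambda(cx,x')=\alpha_\lambda(x,\bar cx')$, and by \eqref{action} every $G_\lambda$ is $F$-invariant.

Write $i=q^nj+t$ with $0\le t<q^n$. Then $j\le q^{n+e-1}/2$. We shall choose $j$-blocks $T_W$, $W\in\cS_0$, so that $T_{\cS_0}$ is $F$-invariant. For $c\in F^*$ and $W\in\cS_0$, multiplication by $\bar c$ maps $cW$ onto $W$. So formula \eqref{action} defines a map
\[
 \hat c:V(W)\to V(cW).
\]
This map multiplies $Q$ by $c\bar c$, and it takes $W$ to $cW$ and $W^*$ to $(cW)^*$. It therefore takes $j$-blocks to $j$-blocks. Moreover $\widehat{cc'}=\hat c\,\hat c'$.

Choose a representative $W$ of each orbit of $F^*$ on $\cS_0$. If $W$ is fixed by some $c\notin\F_q$, then it is a subspace over $\F_q[c]=F$. So there are two possibilities.
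\begin{enumerate}[(1)]
 \item The stabilizer of $W$ is $\F_q^*$. It acts on $V(W)$ by scalars. Since $\Q(W)$ has rank $n$, it has a $j$-block $T_W$ by Proposition \ref{rich}.
 \item The subspace $W$ is an $F$-space of dimension $n/2$. The maps $\hat c$ give the $F$-structure \eqref{action} on $V(W)$. Since $j\le q^{2(n/2)+e-1}/2$, the quadric $\Q(W)$ has an $F$-invariant $j$-block $T_W$ by induction.
\end{enumerate}
Only (1) occurs when $n$ is odd, which includes the base case $n=1$. In both cases $T_W$ is invariant under the stabilizer of $W$, so we may define $T_{cW}=\hat c(T_W)$ for all $c\in F^*$.

For $y\in U^*$ we have $(y\circ\bar c)|_{cW}=(y|_W)\circ\bar c$. Hence the resulting set $T_{\cS_0}$ is $F$-invariant. By Proposition \ref{step}, its union with $t$ of the generators $G_\lambda$, $\lambda\ne0$, is an $F$-invariant $i$-block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii), and of Theorem \ref{main2} for Hermitian spaces]
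For Theorem \ref{main}(ii), apply Proposition \ref{hrich} with $e=2$ under condition (b) or (c). For Theorem \ref{main2}, apply it with $e=0$ and with $e=2$ under condition (a). The generator $U^*$ is $F$-invariant. So the blocks, their unions with $U^*$, and the complements of these sets are $F$-invariant tight sets of $\Q(U)$, and they realize every parameter from $0$ to $q^{2n+e-1}+1$. By Lemma \ref{reduction} they are tight sets of $\cH(U)$ with the same parameters.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorem \ref{main} determines the parameters of tight sets of $\Q^-(2n+1,q)$ and $\cH(2n,q^2)$ for every rank $n$, apart from at most the odd values $q<2\log_2n-3$. Theorem \ref{main2} does the same for all classical generalized quadrangles, and for $\Q(6,q)$ and $\Q^+(7,q)$, with no condition on $q$. It applies to $\cH(3,q^2)$, and to $\Q(4,q)$ with $q$ odd, although these spaces have no spreads. It also follows that in the open cases covered here, such as $\cH(4,q^2)$ and $\Q^-(7,q)$, spreads cannot be ruled out by excluding a parameter of tight sets.

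We have not removed the condition on $q$ in Theorem \ref{main}. It arises because $A$ has only $q+1$ subspaces of dimension $1$, and every halving step in odd rank uses one of them. The first spaces of these two families left open by the theorem are $\Q^-(19,3)$ and $\cH(18,9)$. We expect that they too have full spectrum.

In the other families, the first cases with $q$ odd that we leave open are $\Q(10,q)$, $\cH(5,q^2)$ and, in even rank, $\Q^+(11,q)$. Hyperbolic quadrics of odd rank are subject to the modular equality of \cite{GM,Gav}, so some restriction on the rank is necessary in Theorem \ref{main2}.

\end{document}
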